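\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the purely singular splitting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The set $\{1,2,\dots,k\}$ splits a finite abelian group $G$ if, for some $S\subseteq G$, the products $js$ with $1\le j\le k$ and $s\in S$ list the nonzero elements of $G$ without repetition. The splitting is purely singular if no prime divisor of $|G|$ exceeds $k$. Woldar conjectured in 1995 that $G$ must then be cyclic of order $1$, $k+1$ or $2k+1$, and Leung and Zhang recently proved this. We give a short proof of their main theorem, consisting of two counting arguments and a character sum. It needs neither Woldar's reduction to orders prime to $6$ nor Szab\'o's theorem on cyclic $p$-groups.
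\end{abstract}

\section{Introduction}
Tilings of $\mathbb{R}^n$ by unit cubes have been linked with algebra and number theory since Minkowski \cite{M1907}. One of the most studied tiles built from such cubes is the \emph{semi-cross}, which consists of a corner cube and $n$ arms of length $k$, one in each positive coordinate direction. Its discrete model is the set
\[
\mathcal{B}(n,1,k,0)=\{\mathbf{0}\}\cup\{j\mathbf{e}_i:\ 1\le i\le n,\ 1\le j\le k\}\subset\mathbb{Z}^n,
\]
where $\mathbf{e}_1,\dots,\mathbf{e}_n$ is the standard basis. A \emph{lattice tiling} by the semi-cross is a partition of $\mathbb{Z}^n$ into the translates of this set by the vectors of a subgroup. We refer to \cite{GS81,HS1986,S67,SS1994} for the classical theory. The notation comes from coding for flash memories, where the semi-cross is one of the limited-magnitude error balls \cite{WS22}.

These tilings are usually studied through the following notion.

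\begin{definition}
Let $G$ be a finite abelian group, written additively. A set $M$ of nonzero integers \emph{splits} $G$, with \emph{splitter set} $S\subseteq G$, if $(j,s)\mapsto js$ is a bijection from $M\times S$ onto $G\setminus\{0\}$.
\end{definition}

For a positive integer $k$, put $S(k)=\{1,2,\dots,k\}$. The semi-cross $\mathcal{B}(n,1,k,0)$ has a lattice tiling exactly when $S(k)$ splits some abelian group of order $nk+1$ \cite{HS1986,SS1994}. Two classical facts restrict such splittings.

\begin{theorem}[\cite{H1983,SS1994}]\label{thm-cyclic}
Whenever $S(k)$ splits an abelian group of finite order $N$, it splits $\mathbb{Z}_N$ as well.
\end{theorem}

\begin{theorem}[{\cite[Chapter 4, Theorem 3]{SS1994}}]\label{thm-bound}
For $n\ge3$, a splitting of $\mathbb{Z}_{nk+1}$ by $S(k)$ can exist only if $k\le n-2$.
\end{theorem}

Hickerson \cite{H1983} reduced the study of splittings to two extreme types.

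\begin{definition}
A splitting of $G$ by $M$ is \emph{nonsingular} if no prime divisor of $|G|$ divides an element of $M$. It is \emph{purely singular} if each prime divisor of $|G|$ divides an element of $M$.
\end{definition}

For $M=S(k)$, the second condition says that all prime divisors of $|G|$ are at most $k$. Woldar predicted that only the obvious groups can occur.

\begin{conjecture}[\cite{W1995}]\label{conj}
A finite abelian group with a purely singular splitting by $S(k)$ is isomorphic to $\mathbb{Z}_1$, $\mathbb{Z}_{k+1}$ or $\mathbb{Z}_{2k+1}$.
\end{conjecture}

Woldar \cite{W1995} settled the case $\gcd(|G|,6)>1$. Szab\'o \cite{S87} had shown that in a splitting of $\mathbb{Z}_{p^t}$, with $p$ an odd prime, $M$ and $S$ cannot both contain multiples of $p$. Further cases were treated by Zhao and Yuan \cite{ZY20}. Building on the theorems of Woldar and Szab\'o, Leung and Zhang \cite{LZ26} proved the whole conjecture by establishing the following result.

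\begin{theorem}\label{mainthm}
Let $k\ge1$ and $n\ge0$ be integers. If $\mathbb{Z}_{nk+1}$ has a purely singular splitting by $S(k)$, then $k\ge n$.
\end{theorem}

The conjecture follows at once. If $S(k)$ splits a group $G$ of order $nk+1$ purely singularly, then Theorems~\ref{thm-cyclic}, \ref{thm-bound} and~\ref{mainthm} give $n\le2$. So $G$ is a union of at most two cyclic subgroups. As no group is a union of two proper subgroups, $G$ is cyclic.

The purpose of this paper is to give a simpler proof of Theorem~\ref{mainthm} that uses no earlier result on splittings. Write $nk+1=p^\alpha m$, where $p$ is the least prime divisor and $p\nmid m$. Leung and Zhang determine the exact power of $p$ in $k-\lfloor k/p\rfloor$ by an induction along the base-$p$ digits of $k$. We bypass this by bounding two complementary factors of the group order:
\[
pm\le k\quad\text{and}\quad p^{\alpha-1}\le k+1\qquad(\alpha\ge2).
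\]
The first bound comes from counting. It allows the second to be proved by a character sum modulo $p^\alpha$, whatever the value of $m$.

Several ingredients come from earlier work. Counting elements by their divisibility is Hickerson's technique \cite{H1983}. Equations \eqref{count0} and \eqref{count1} appear in \cite{LZ26}. So do the conclusion of Lemma~\ref{lem-m} (for $p\ge5$) and the factorization and packing idea behind it; our proof of that lemma is shorter because it works with one further prime instead of all of them at once. Characters are a standard tool for factoring abelian groups \cite{SS09}, and for $m=1$ and $p$ odd, Lemma~\ref{lem-char} also follows from Szab\'o's theorem.

\section{Proof of Theorem~\ref{mainthm}}
We first record a well-known property of vanishing sums of roots of unity.

\begin{lemma}\label{lem-roots}
Let $p$ be a prime, and let $\omega_1,\dots,\omega_r$ $(r\ge1)$ be complex roots of unity of $p$-power order with sum $0$. Then every $p$th root of unity occurs among the ratios $\omega_i/\omega_1$.
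\end{lemma}

\begin{proof}
Write $\omega_i/\omega_1=\zeta^{e_i}$, where $\zeta$ has order $p^a>1$ and $0\le e_i<p^a$. The polynomial $f(x)=\sum_i x^{e_i}$ vanishes at $\zeta$, so it is the product of the cyclotomic polynomial $\sum_{t=0}^{p-1}x^{tp^{a-1}}$ and a polynomial of degree less than $p^{a-1}$. Hence each $x^{tp^{a-1}}$ with $0\le t<p$ has coefficient $f(0)>0$ in $f$.
\end{proof}

From now on, let $S$ be the splitter set of a purely singular splitting of $\mathbb{Z}_N$ by $S(k)$, where $N=nk+1$. We may assume $n\ge1$. Let $p$ be the least prime divisor of $N$, and write $N=p^\alpha m$ with $p\nmid m$. Then $p\le k$, and every prime divisor $q$ of $m$ satisfies $p<q\le k$. Elements of $\mathbb{Z}_N$ will be reduced freely modulo divisors of $N$. Put
\[
J=\{j\in S(k):p\nmid j\},\qquad A=\{s\in S:p\nmid s\}.
\]
The products $js$ with $j\in J$ and $s\in A$ run exactly once through the elements of $\mathbb{Z}_N$ prime to $p$. In particular,
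\begin{equation}\label{count0}
|J|\,|A|=(p-1)p^{\alpha-1}m.
\end{equation}

\begin{lemma}\label{lem-m}
The number $m$ divides $|J|$ and is prime to $|A|$.
\end{lemma}

\begin{proof}
By \eqref{count0}, we can write $|J|=dh$ with $d\mid p-1$ and $h\mid N/p$. Suppose that $N/h$ has a prime divisor $q\ne p$. Then $pq\mid N/h$ and $d<p<q\le k$. Let $J'$ and $A'$ consist of the elements of $J$ and $A$ not divisible by $q$, and let $\delta=(1-1/p)(1-1/q)$. Counting the elements of $\mathbb{Z}_N$ prime to $pq$ gives
\[
|J'|\,|A'|=\delta N.
\]
The products $ts$ with $1\le t\le d$ and $s\in A'$ are prime to $pq$. They are also pairwise incongruent modulo $N/h$. Indeed, $ts\equiv t's'\pmod{N/h}$ means that $(ht)s=(ht')s'$ in $\mathbb{Z}_N$, and since $ht,ht'\le|J|\le k$, this forces $(t,s)=(t',s')$. Therefore $d|A'|\le\delta N/h$, that is,
\[
|J|\,|A'|\le\delta N=|J'|\,|A'|.
\]
This is impossible, because $A'\ne\emptyset$ and $J'\subseteq J\setminus\{q\}\subsetneq J$.

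Thus $N/h$ is a power of $p$, so $m$ divides $h$ and hence $|J|$. By \eqref{count0}, $|A|$ then divides $(p-1)p^{\alpha-1}$, which is prime to $m$.
\end{proof}

\begin{lemma}\label{lem-pm}
If $\alpha\ge2$, then $pm\le k$.
\end{lemma}

\begin{proof}
Let $b$ and $c$ be the numbers of elements of $S$ and of $S(k)$, respectively, that are divisible by $p$ but not by $p^2$. Counting the elements of $\mathbb{Z}_N$ with this property gives
\begin{equation}\label{count1}
b\,|J|+c\,|A|=(p-1)p^{\alpha-2}m.
\end{equation}
Lemma~\ref{lem-m} now shows that $m\mid c$. Since $p\le k$, we have $c\ge1$, and so $m\le c\le k/p$.
\end{proof}

\begin{lemma}\label{lem-char}
If $\alpha\ge2$, then $p^{\alpha-1}\le k+1$.
\end{lemma}

\begin{proof}
The elements of $A$ are pairwise incongruent modulo $p^{\alpha-1}$. Indeed, such a congruence between $s$ and $s'$ gives $(pm)s=(pm)s'$ in $\mathbb{Z}_N$, and $pm\in S(k)$ by Lemma~\ref{lem-pm}, so $s=s'$.

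Let $U$ be the group of units modulo $p^\alpha$. For a character $\chi$ of $U$, write $\chi(X)=\sum_{x\in X}\chi(x)$. The products $js$ with $j\in J$ and $s\in A$ reduce to each element of $U$ exactly $m$ times. Hence
\begin{equation}\label{char}
\chi(J)\,\chi(A)=0\qquad\text{for every nontrivial }\chi.
\end{equation}

\medskip
\noindent\textbf{Case (1): $p$ is odd.}
Let $g$ generate $U$, and choose $\chi$ so that $\chi(g)$ has order $p^{\alpha-1}$. By \eqref{char}, $\chi(X)=0$ for some $X\in\{J,A\}$. By Lemma~\ref{lem-roots}, $X$ has $p$ distinct elements on which $\chi^p$ takes the same value. Written modulo $p^\alpha$ as powers of $g$, they have exponents that are all congruent modulo $p^{\alpha-2}$. Among these $p$ exponents, two are also congruent modulo $p-1$, and hence modulo $\varphi(p^{\alpha-1})=(p-1)p^{\alpha-2}$. So two distinct elements of $X$ are congruent modulo $p^{\alpha-1}$. This rules out $X=A$. Therefore $X=J\subseteq S(k)$, and $k>p^{\alpha-1}$.

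\medskip
\noindent\textbf{Case (2): $p=2$.}
The claim is trivial for $\alpha=2$, so let $\alpha\ge3$ and put $z=1+2^{\alpha-1}$. As $A$ is nonempty and its elements are incongruent modulo $2^{\alpha-1}$, the images of $A$ and $zA$ in $U$ are different sets. The characters span all functions on $U$, so some $\chi$ satisfies $\chi(zA)\ne\chi(A)$. This means that $\chi(z)\ne1$ and $\chi(A)\ne0$, whence $\chi(J)=0$ by \eqref{char}. Since $1\in J$ and $U$ is a $2$-group, Lemma~\ref{lem-roots} gives $j\in J$ with $\chi(j)=-1$.

The units congruent to $1$ modulo $4$ form a cyclic $2$-group $V$ whose only element of order $2$ is $z$. Thus $\chi$ is injective on $V$. One of $\pm j$ lies in $V$, and its $\chi$-value is $\pm1$, so it equals $1$ or $z$ in $U$. Hence $j\equiv\pm1\pmod{2^{\alpha-1}}$. As $j\ne1$, we get $k\ge j\ge2^{\alpha-1}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
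If $\alpha=1$, then $m\le|J|\le k$ by Lemma~\ref{lem-m}, so $N=pm\le k^2$. If $\alpha\ge2$, then $N=pm\cdot p^{\alpha-1}\le k(k+1)$ by Lemmas~\ref{lem-pm} and~\ref{lem-char}. In both cases $nk<N\le k(k+1)$, and therefore $n\le k$.
\end{proof}

\end{document}
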